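\documentclass{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\McN}{\mathscr{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zed}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ver}{vert}

\title[Exact unital $\ell$-groups]
{An elementary proof of the characterization of exact unital
lattice-ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A unital $\ell$-group is {\it exact} if it is finitely presented and embeds
into a free unital $\ell$-group. Cabrer proved that the exact unital
$\ell$-groups are dual to the connected, strongly regular rational polyhedra
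that contain an integer point. We give (i) a short elementary proof of this
theorem, in which the embedding is written down by one formula, with no use of
collapses, retractions or the weak Oda conjecture; (ii) as a by-product, the
least number of free generators needed for the embedding.
\end{abstract}

\maketitle

\noindent{\bf MSC2020}\ \ Primary: 06F20, 52B20. Secondary: 06D35, 03B50.

\section{Introduction}

Let $G$ be a lattice-ordered abelian group, and let $0\leq u\in G$ be such that
every element of $G$ lies below some multiple of $u$. The pair $(G,u)$ is called
a {\it unital $\ell$-group}. Homomorphisms are required to preserve the group
operations, the lattice operations and the unit.

The free objects of the theory are the unital $\ell$-groups $\McN([0,1]^l)$,
$l=1,2,\ldots$, of continuous piecewise linear functions on $[0,1]^l$ with
integer coefficients, the unit being the constant $1$
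\cite[Corollary 4.16]{Mu1986}. Their quotients by principal ideals are, up to
isomorphism, the {\it finitely presented} unital $\ell$-groups. Following
\cite{Ca2015}, a finitely presented unital $\ell$-group is {\it exact} if it
embeds into some $\McN([0,1]^l)$. By \cite[Corollary 6.6]{Mu2011}, these are just
the isomorphic copies of finitely generated subalgebras of the $\McN([0,1]^l)$.

In \cite[\S 4.3]{Ca2015} Cabrer characterized the rational polyhedra dual to exact
unital $\ell$-groups (Theorem \ref{Thm:Main} below). Combining this with
Je\v{r}\'abek's work \cite{Je2010b}, he showed that the admissibly saturated
formulas of \L ukasiewicz logic are exact. The difficult step is to map a cube
onto a given polyhedron $P$ by a piecewise linear map with integer coefficients.
Cabrer builds an auxiliary weighted complex from a spanning tree of a
triangulation of $P$ and proves that it is collapsible. He then applies a theorem
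of Cabrer and Mundici \cite[\S 4]{CM2012} to retract a cube onto it. Both papers
use the solution of the weak Oda conjecture \cite{Mo1996,Wl1997}, and the later
description of projective unital $\ell$-groups in \cite{Ca2014} relies on the same
retraction theorem. We know of no other proof of the characterization.

Here the map is constructed directly. As the first coordinate $t$ of the cube runs
through $1,1/2,1/3,\ldots$, the map follows a closed walk through the maximal
simplexes of a triangulation of $P$. At $t=1/k$ the other coordinates sweep out
the convex hull of some points of $P$ with denominator dividing $k$. For a
suitable $N$, the walk changes simplex only when $N$ divides $k$, because then all
vertices are available. Strong regularity supplies a point for each $k$ in
between. The construction is formula \eqref{Eq:Eta}, and the points fed into it
are given by \eqref{Eq:Ak}.

Several ingredients have earlier sources. Chains of overlapping polytopes issuing
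from an integer point, and one-variable maps that run along them, are the basis of
Je\v{r}\'abek's criterion for admissibility \cite{Je2010a}. The forward implication
of Lemma \ref{Lem:Den} is \cite[Lemma 2.6]{CM2012}, and our proof of necessity is
a variant of that of \cite[Theorem 3.5]{CM2012}. Passing between simplexes through
a point of suitably divisible denominator is a device used in
\cite[Lemma 4.1]{CM2012}. The functions $h_k$ below are Schauder hats, as in
\cite{Mu1994}. Our contribution is the formula of Lemma \ref{Lem:Formula}, which
follows the walk and fills the simplexes at the same time, and so replaces both the
auxiliary complex and the retraction theorem.

Section 2 recalls the only two results that we quote: the existence of regular
triangulations and the duality theorem. Section 3 contains the proof. Its last
subsection, which is not needed for the characterization, shows that a cube of
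dimension $\max(1,\dim P)$ suffices.

\section{Preliminaries}

\subsection{Regular triangulations}

A {\it rational polyhedron} $P\subseteq\R^n$ is a union of finitely many closed
simplexes with vertices in $\mathbb Q^n$. By a {\it triangulation} of $P$ we always
mean a finite simplicial complex with rational vertices whose union is $P$. We
write $\ver(S)$ for the vertex set of a simplex $S$.

The {\it denominator} $\den(v)$ of $v\in\mathbb Q^n$ is the least integer $d\geq1$
with $dv\in\Zed^n$. Thus $v\in\frac1k\Zed^n$ iff $\den(v)$ divides $k$. Put
$\widetilde v=\den(v)(v,1)\in\Zed^{n+1}$. A rational simplex $S$ is {\it regular}
if the vectors $\widetilde v$, $v\in\ver(S)$, extend to a basis of $\Zed^{n+1}$. A
triangulation is {\it regular} if all its simplexes are.

\begin{proposition}[{\cite[2.10]{Mu2011}; see also \cite[\S 3]{AS2025}}]
\label{Prop:Regular}
Every rational polyhedron in $\R^n$ has a regular triangulation.
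\end{proposition}

\subsection{The category of rational polyhedra}

A map $\eta\colon P\to\R^m$ is a {\it $\Zed$-map} if $P$ has a triangulation on
each simplex of which $\eta$ has the form $x\mapsto Mx+b$, with $M$ an integer
matrix and $b$ an integer vector. Such a map is continuous, and
\begin{equation}\label{Eq:Grid}
\eta\bigl(P\cap\tfrac1k\Zed^n\bigr)\subseteq\tfrac1k\Zed^m
\qquad(k=1,2,\ldots).
\end{equation}
The $\Zed$-maps $P\to\R$ form a unital $\ell$-group $\McN(P)$ under the pointwise
operations $+,-,\vee,\wedge$, with unit $1$. A map into $\R^m$ is a $\Zed$-map iff
its components belong to $\McN(P)$.

The following is \cite[Theorem 3.4]{MS2013} (see also \cite[\S 3]{Mu2011}), read
through the equivalence between MV-algebras and unital $\ell$-groups
\cite[Theorem 3.9]{Mu1986}.

\begin{theorem}[\bf Duality]\label{Thm:Duality}
A unital $\ell$-group is finitely presented iff it is isomorphic to $\McN(P)$ for
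a rational polyhedron $P$. For rational polyhedra $P$ and $Q$, the homomorphisms
$\McN(P)\to\McN(Q)$ are precisely the maps $f\mapsto f\circ\eta$, where
$\eta\colon Q\to P$ is a $\Zed$-map.
\end{theorem}

\section{Exact unital $\ell$-groups}

\subsection{Strongly regular triangulations}

\begin{definition}[\cite{CM2012,Ca2015}]
A regular simplex is {\it strongly regular} if the denominators of its vertices
have greatest common divisor $1$. A regular triangulation is {\it strongly
regular} if all its maximal simplexes are. A rational polyhedron is {\it strongly
regular} if it has such a triangulation.
\end{definition}

One may equivalently require that every regular triangulation be strongly regular.
We do not use this equivalence: the proof below covers both readings.

\begin{lemma}\label{Lem:Den}
A regular simplex $S\subseteq\R^n$ is strongly regular iff it meets
$\frac1k\Zed^n$ for all large $k$.
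\end{lemma}

\begin{proof}
Let $v_0,\ldots,v_r$ be the vertices of $S$, and let $d_i=\den(v_i)$. The
nonnegative integer combinations of $d_0,\ldots,d_r$ include all large integers iff
$\gcd(d_0,\ldots,d_r)=1$. So it suffices to show that $S$ meets $\frac1k\Zed^n$
iff $k$ is such a combination.

If $k=\sum m_id_i$ with integers $m_i\geq0$, then $\sum(m_id_i/k)v_i$ lies in
$S\cap\frac1k\Zed^n$. Conversely, let $x\in S\cap\frac1k\Zed^n$. The integer
vector $k(x,1)$ equals $\sum m_i\widetilde{v_i}$ for some reals $m_i\geq0$. These
are integers because $S$ is regular, and the last coordinate gives
$k=\sum m_id_i$.
\end{proof}

\subsection{Geometric realization of exact unital $\ell$-groups}

We now turn to Cabrer's theorem.

\begin{theorem}[{\cite[\S 4.3]{Ca2015}}]\label{Thm:Main}
A unital $\ell$-group $(G,u)$ is exact iff $(G,u)\cong\McN(P)$ for some rational
polyhedron $P\subseteq\R^n$ such that
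\begin{itemize}
\item[(i)] $P$ is connected;
\item[(ii)] $P$ contains a point of $\Zed^n$;
\item[(iii)] $P$ is strongly regular.
\end{itemize}
\end{theorem}

The proof takes three lemmas. The first is the usual translation into geometry.

\begin{lemma}\label{Lem:Onto}
Let $P\subseteq\R^n$ be a rational polyhedron. Then $\McN(P)$ embeds into
$\McN([0,1]^l)$ iff there is a $\Zed$-map of $[0,1]^l$ onto $P$.
\end{lemma}

\begin{proof}
By Theorem \ref{Thm:Duality}, we must show that a $\Zed$-map
$\eta\colon[0,1]^l\to P$ is onto iff $f\mapsto f\circ\eta$ is one-one on $\McN(P)$.
One direction is clear. If $\eta$ is not onto, its range is closed and so misses a
rational point $x\in P$. For $k$ a large multiple of $\den(x)$, the function
$f(w)=0\vee\bigl(1-\sum_i|kw_i-kx_i|\bigr)$ lies in $\McN(P)$ and satisfies
$f(x)=1$ and $f\circ\eta=0$.
\end{proof}

\begin{lemma}\label{Lem:Formula}
Let $z\in\Zed^n$ and $m\geq1$. For $k=1,2,\ldots$ let $A_k\subseteq\frac1k\Zed^n$ be
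a nonempty set with at most $m$ elements, and suppose that $A_k=\{z\}$ for all
large $k$. Then there is a $\Zed$-map $\eta\colon[0,1]^m\to\R^n$ with
$$
\bigcup_k\conv(A_k)\ \subseteq\ \eta([0,1]^m)\ \subseteq\
\bigcup_k\conv(A_k\cup A_{k+1}).
$$
\end{lemma}

\begin{proof}
Write $A_k=\{a_{k,1},\ldots,a_{k,m}\}$, allowing repetitions, and let
$t,y_1,\ldots,y_{m-1}$ be the coordinates of $[0,1]^m$. For $k\geq1$ put
$$
h_k=0\vee\Bigl(\bigl((k+1)t-1\bigr)\wedge\bigl(1-(k-1)t\bigr)\Bigr).
$$
For $t$ in the interval $I_k=[\frac1{k+1},\frac1k]$ we have $h_k=(k+1)t-1$ and
$h_{k+1}=1-kt$, and every other $h_j$ vanishes. In particular,
\begin{equation}\label{Eq:Unity}
kh_k+(k+1)h_{k+1}=1\qquad\text{for }t\in I_k.
\end{equation}
We cut $h_k$ into $m$ pieces. Let
$$
s_{k,0}=0,\qquad s_{k,i}=h_k\wedge(y_1+\cdots+y_i)\quad(0<i<m),\qquad
s_{k,m}=h_k.
$$
The functions $g_{k,i}=s_{k,i}-s_{k,i-1}$, $i=1,\ldots,m$, belong to
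$\McN([0,1]^m)$, are nonnegative, and add up to $h_k$. Define
\begin{equation}\label{Eq:Eta}
\eta=z+\sum_{k\geq1}\sum_{i=1}^m g_{k,i}\cdot k(a_{k,i}-z).
\end{equation}
The vectors $k(a_{k,i}-z)$ are integral and almost all zero, so $\eta$ is a
$\Zed$-map.

If $t=0$, all $h_k$ vanish and $\eta=z$. Otherwise $t\in I_k$ for some $k$, and
\eqref{Eq:Unity} gives
\begin{equation}\label{Eq:Convex}
\eta=\sum_{i=1}^m kg_{k,i}\,a_{k,i}+\sum_{i=1}^m(k+1)g_{k+1,i}\,a_{k+1,i},
\end{equation}
where the coefficients are nonnegative and have sum $1$. This proves the second
inclusion.

For the first, let $\sum\lambda_ia_{k,i}$ be a convex combination. Take $t=1/k$,
and $y_i=\lambda_i/k$ for $i<m$. Then $h_k=1/k$, $h_{k+1}=0$ and
$g_{k,i}=\lambda_i/k$ for $i=1,\ldots,m$. By \eqref{Eq:Convex},
$\eta=\sum\lambda_ia_{k,i}$ at this point.
\end{proof}

\begin{lemma}\label{Lem:Images}
A rational polyhedron $P\subseteq\R^n$ is the range of a $\Zed$-map defined on
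some cube $[0,1]^l$ iff it satisfies {\rm (i)--(iii)}.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $\eta$ be a $\Zed$-map of $[0,1]^l$ onto $P$. Continuity gives
(i), and $\eta(0)\in\Zed^n$ gives (ii). Let $\Delta$ be any regular triangulation
of $P$; one exists by Proposition \ref{Prop:Regular}. Let $S$ be maximal in
$\Delta$. Removing all other maximal simplexes from $P$ leaves a nonempty set
$U\subseteq S$ which is open in $P$. Then $\eta^{-1}(U)$ is nonempty and open in
$[0,1]^l$, so it meets $\frac1k\Zed^l$ for all large $k$. By \eqref{Eq:Grid} and
Lemma \ref{Lem:Den}, $S$ is strongly regular.

\smallskip
$(\Leftarrow)$ Fix $z\in P\cap\Zed^n$ and a strongly regular triangulation $\Delta$
of $P$. By Lemma \ref{Lem:Den} there is a common multiple $N$ of the denominators of
the vertices of $\Delta$ such that every maximal simplex meets $\frac1k\Zed^n$ for
all $k\geq N$.

Consider the graph whose nodes are $\{z\}$ and the maximal simplexes of $\Delta$,
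two nodes being adjacent when they intersect. It is connected because $P$ is.
Hence there is a sequence of nodes $S_0,S_1,S_2,\ldots$ such that
\begin{itemize}
\item[(a)] $S_j=\{z\}$ for $j=0$ and for all large $j$;
\item[(b)] $S_{j-1}\cap S_j\neq\emptyset$ for all $j\geq1$;
\item[(c)] every maximal simplex occurs twice in succession.
\end{itemize}
Repeat each term $N$ times, by setting $T_k=S_{\lfloor k/N\rfloor}$ for $k\geq0$,
and let
\begin{equation}\label{Eq:Ak}
A_k=T_{k-1}\cap T_k\cap\tfrac1k\Zed^n\qquad(k\geq1).
\end{equation}
These sets are finite, and $A_k=\{z\}$ for all large $k$. They are also nonempty:
\begin{itemize}
\item[--] If $N$ does not divide $k$, then $T_{k-1}=T_k$. Either this set is
$\{z\}$, or it is a maximal simplex and $k\geq N$. In both cases it meets
$\frac1k\Zed^n$.
\item[--] If $k=jN$, then $T_{k-1}\cap T_k=S_{j-1}\cap S_j$ is $\{z\}$ or a
nonempty simplex of $\Delta$. Its vertices lie in $\frac1k\Zed^n$, so
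$\conv(A_{jN})=S_{j-1}\cap S_j$.
\end{itemize}
Let $\eta$ be the $\Zed$-map of Lemma \ref{Lem:Formula}, with $m=\max_k|A_k|$. Its
range is contained in $P$, since $\conv(A_k\cup A_{k+1})\subseteq T_k$. Its range
contains every $S_{j-1}\cap S_j$, and hence, by (c), every maximal simplex. Thus
$\eta$ is onto $P$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{Thm:Main}}
By Theorem \ref{Thm:Duality}, $(G,u)$ is exact iff $(G,u)\cong\McN(P)$ for a
rational polyhedron $P$ such that $\McN(P)$ embeds into some $\McN([0,1]^l)$. By
Lemmas \ref{Lem:Onto} and \ref{Lem:Images}, such an embedding exists iff $P$
satisfies (i)--(iii). \qed

\subsection{The number of free generators}

The cube in \cite{Ca2015} has one coordinate for each vertex of the auxiliary
complex. With smaller sets $A_k$, formula \eqref{Eq:Eta} attains the least possible
dimension. We are not aware of an earlier statement of this bound.

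\begin{theorem}
Let $P\subseteq\R^n$ be a rational polyhedron satisfying {\rm (i)--(iii)}, and let
$l\geq1$. Then $\McN(P)$ embeds into $\McN([0,1]^l)$ iff $l\geq\dim P$.
\end{theorem}

\begin{proof}
We use Lemma \ref{Lem:Onto}. A $\Zed$-map cannot raise dimension, so the condition
is necessary. Suppose $l\geq\dim P$. The case of a single point is trivial, so by
(i) we may assume that no maximal simplex is a point.

Take $z$, $\Delta$ and $N\geq2$ as in the proof of Lemma \ref{Lem:Images}. In each
maximal simplex $S$ choose a point $c_S\in\frac1{N+1}\Zed^n$. Then $S$ is the union
of the sets $\conv(F\cup\{c_S\})$, where $F$ ranges over the facets of $S$. Choose a
sequence $S_0,S_1,\ldots$ satisfying (a) and (b) in which every maximal simplex
occurs at least $l+1$ times. Whenever $S_j\neq\{z\}$, select a facet $F_j$ of
$S_j$, in such a way that every pair consisting of a maximal simplex and one of its
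facets appears as some $(S_j,F_j)$.

Put $L=N(N+1)$ and $T_k=S_{\lfloor k/L\rfloor}$. The sets
$B_k=T_{k-1}\cap T_k\cap\frac1k\Zed^n$ are nonempty, by the argument following
\eqref{Eq:Ak} with $L$ in place of $N$. For $S_j\neq\{z\}$ set
$$
A_{jL+N}=\ver(F_j),\qquad A_{jL+N+1}=\{c_{S_j}\}.
$$
For every other $k$, let $A_k$ consist of one point of $B_k$. Since $N$ divides
$jL+N$, $N+1$ divides $jL+N+1$, and $N+1<L$, we have $A_k\subseteq B_k$ for all $k$.
Also $|A_k|\leq l$. So \eqref{Eq:Eta}, with $m=l$, defines a $\Zed$-map
$\eta\colon[0,1]^l\to P$.

Now let $S_j\neq\{z\}$, $k=jL+N$ and $c=c_{S_j}$. Write a point of
$\conv(F_j\cup\{c\})$ as a convex combination $x=\sum\lambda_ia_{k,i}+\mu c$. As
$kh_k$ maps $I_k$ onto $[0,1]$, there is $t\in I_k$ with $kh_k=1-\mu$. Take
$y_i=\lambda_i/k$ for $i<l$. Then $kg_{k,i}=\lambda_i$ for all $i$, and
$(k+1)h_{k+1}=\mu$ by \eqref{Eq:Unity}. Thus \eqref{Eq:Convex} gives $\eta=x$ at
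this point, and $\eta$ is onto $P$.
\end{proof}

\end{document}
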